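\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{assB}{Assertion B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb R}
\newcommand{\IB}{\mathbb B}
\newcommand{\ve}{\mathbf e}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Gehring--Hayman inequality is not dimension-free]
{The Gehring--Hayman inequality for quasigeodesics is not dimension-free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of a recent paper of Guo, Huang and Wang asserts that the
Gehring--Hayman inequality holds, with a dimension-free constant, in every Banach
space domain that is coarsely quasihyperbolically equivalent to a uniform domain.
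We show that this assertion is false, so that no proof of it at full strength is
possible. Every infinite-dimensional Banach space contains a domain that is
quasihyperbolically bi-Lipschitz equivalent to the unit ball and in which the
inequality fails for every constant. In dimension $n$, the same construction forces
the constant to be exponentially large in $n$.

We then give a short proof of the corrected theorem. Under the same hypotheses, the
inequality holds in dimension $n$ with constant $e^{Bn}$, where $B$ is independent
of $n$. This order of growth is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-1}

\subsection{Background}
A hyperbolic geodesic of the unit disk is at most $\pi/2$ times as long as its
chord. Gehring and Hayman \cite{GH} found that a version of this fact survives
conformal mapping: in a simply connected plane domain,
\begin{equation}\label{eq:GH}
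\ell(\vartheta)\le b\,\ell(L)
\end{equation}
for every hyperbolic geodesic $\vartheta$ and every curve $L$ in the domain with
the same end points. Here $\ell$ is length and $b$ is an absolute constant. In
higher dimensions one replaces the hyperbolic metric by the quasihyperbolic metric
(see Section \ref{sec-2}), and the disk by a uniform domain in the sense of Martio
and Sarvas \cite{MS}.

\begin{defn}
A proper subdomain $D$ of a Banach space is \emph{$c$-uniform} if any $x,y\in D$
are the end points of a curve $\gamma\subset D$ such that $\ell(\gamma)\le c|x-y|$
and
\[
\min\{\ell(\gamma[x,z]),\ell(\gamma[z,y])\}\le c\,d_D(z)\qquad(z\in\gamma),
\]
where $d_D(z)=\operatorname{dist}(z,\partial D)$.
\end{defn}

\begin{thmA}[Heinonen and Rohde {\cite[Theorem 1.1]{HR}}]
In a $K$-quasiconformal image of a $c$-uniform domain of $\IR^n$, quasihyperbolic
geodesics satisfy \eqref{eq:GH} with $b=b(n,c,K)$.
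\end{thmA}

The inequality was later extended to conformal deformations \cite{BKR,KL} and to
Gromov hyperbolic domains \cite{BHK,BB,KLM}. These arguments use volume, and their
constants depend on the dimension. Heinonen and Rohde, and later V\"ais\"al\"a,
asked whether Theorem A has an analogue in Banach spaces, for freely quasiconformal
or coarsely quasihyperbolic maps; see \cite[Section 1.2]{GHW} for the history. Guo,
Huang and Wang \cite{GHW} state an affirmative answer. The purpose of this paper is
to show that the answer is negative, and to give a short proof of what is true.

\subsection{Main results}
Throughout, $E$ is a real Banach space of dimension at least $2$, $D\subsetneq E$
is a domain, and $k_D$ and $\ell_k$ are its quasihyperbolic metric and length. A
homeomorphism $f\colon D\to D'$ between such domains is \emph{$(M,C)$-CQH} if
\[
(k_D(x,y)-C)/M\le k_{D'}(f(x),f(y))\le Mk_D(x,y)+C\qquad(x,y\in D).
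\]
It is \emph{$M$-QH} if this holds with $C=0$.

\begin{defn}
An arc $\vartheta\subset D$ is a \emph{$c_0$-quasigeodesic} if
$\ell_k(\vartheta[u,v])\le c_0k_D(u,v)$ for all $u,v\in\vartheta$. We write
$b(D,c_0)\in[0,\infty]$ for the least $b$ such that \eqref{eq:GH} holds for all
$c_0$-quasigeodesics $\vartheta$ and all arcs $L\subset D$ with the same end points
as $\vartheta$.
\end{defn}

In this notation, the main theorem of \cite{GHW} is the following statement. It is
Theorem 1.5 there, and Theorem 1.3 there is the case $E=\IR^n$.

\begin{assB}
If $D$ is $(M,C)$-CQH equivalent to a $c$-uniform domain, then $b(D,c_0)$ is bounded
by a constant depending only on $c$, $c_0$, $M$ and $C$.
\end{assB}

The unit ball of every Banach space is $2$-uniform. Our first result therefore
refutes Assertion B, both in Banach spaces and in its Euclidean form.

\begin{thm}\label{thm:neg}
There are absolute constants $M_0\ge1$ and $a>0$ such that every Banach space $E$
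contains a bounded domain $D$ which is an $M_0$-QH image of the unit ball of $E$ and
has the following properties.
\begin{enumerate}
\item If $\dim E=\infty$, then $b(D,c_0)=\infty$ for every $c_0>1$.
\item If $\dim E=n<\infty$, then $b(D,c_0)\ge ae^{an}$ for every $c_0\ge1$.
\end{enumerate}
\end{thm}

An $M$-QH map and its inverse carry $c_0$-quasigeodesics to
$M^2c_0$-quasigeodesics. Hence \cite[Theorems 1.4 and 1.6]{GHW}, on images of
quasigeodesics, fail as well. Since QH maps are freely quasiconformal
\cite[Section 4]{V1}, both forms of the question above have a negative answer.
Remark \ref{rem:error} identifies an incorrect step in \cite{GHW}. We do not bound
the maximal dilatation of our maps independently of $n$, and so we make no claim
about the dependence on $n$ in Theorem A when that dilatation is fixed.

Our second result keeps all the hypotheses of Assertion B and corrects its
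conclusion.

\begin{thm}\label{thm:pos}
Let $D\subsetneq E$ be $(M,C)$-CQH equivalent to a $c$-uniform domain. Let
$\vartheta$ be a $c_0$-quasigeodesic in $D$, and let $L$ be a rectifiable curve in
$D$ with the same end points. Then, with $B=B(c,c_0,M,C)$,
\begin{enumerate}
\item $\ell(\vartheta)\le e^{Bn}\,\ell(L)$ if $\dim E=n<\infty$;
\item $\ell(\vartheta)\le B(1+\ell_k(L))^B\,\ell(L)$ for arbitrary $E$.
\end{enumerate}
The same holds in every $\delta$-hyperbolic domain, with $B=B(\delta,c_0)$.
\end{thm}

By Theorem \ref{thm:neg}, the exponential order in (1) is optimal, whatever the
norms. The factor in (2) cannot be replaced by one that grows more slowly than every
power of $\ell_k(L)$; see Remark \ref{rem:power}. In $\IR^n$, the existence of some
constant depending on $n$ follows from \cite{BHK,BB} and the stability of
quasigeodesics. What (1) adds is the rate and a short proof, which uses neither
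moduli of curve families, nor uniformization, nor Frostman measures.

\subsection{Outline of the proofs}
For Theorem \ref{thm:neg}, consider a convex wedge $\{(s,t,v):|v|<\eta t\}$ over a
square in the upper half-plane. We construct an injective map $F$ that multiplies
lengths at height $t$ by about $t$. Such a map is QH. It sends a horizontal segment
at height $r$ to an arc of length about $r$, while the semicircle over that segment
keeps length about $1$.

The difficulty is injectivity. The slice at height $t$ becomes a tube of length
about $t$ and radius about $t^2$, and we coil this tube inside a ball of radius about
$t^2$. That takes about $1/t$ well separated directions, which are available once the
dimension exceeds a multiple of $\log(1/t)$. Packing a long tube into a bounded set
is the idea behind V\"ais\"al\"a's broken tubes \cite{V3}; here it is done on all
scales at once. A spare coordinate keeps the map injective, in the spirit of Klee's
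trick \cite{Kl}.

For Theorem \ref{thm:pos} we follow \cite{GHW} in reducing the inequality to an
upper bound for $d_D$ along $\vartheta$. Our reduction cuts both curves along the
level sets of one Gromov product. The bound for $d_D$ comes from weighing a
logarithmic volume estimate against the sizes of shadows. This idea is taken from
Koskela and Lammi \cite{KL} and Koskela, Lammi and Manojlovi\'c
\cite[Section 4]{KLM}, whose proofs are the closest to ours. We replace their
measure-theoretic argument by a chain inequality.

\smallskip
\textbf{Structure.} Section \ref{sec-2} collects standard facts. The map $F$ is
built in Section \ref{sec-3}. Section \ref{sec-4} proves both theorems, apart from
the bound for $d_D$, which is proved in Section \ref{sec-5}. No result of \cite{GHW}
is used.

\smallskip
\textbf{Notations.} Norms are written $|\cdot|$, open balls $\IB(x,r)$, and the
pairing of a functional with a vector $\langle\cdot,\cdot\rangle$. The part of a
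curve $\gamma$ between $u$ and $v$ is $\gamma[u,v]$. The symbols $\lesssim$ and
$\gtrsim$ hide absolute constants only. In particular, these constants do not depend
on the space or its dimension.

\section{Preliminaries}\label{sec-2}

\subsection{Quasigeodesics and uniform domains}
The quasihyperbolic length of a rectifiable curve $\gamma\subset D$ is
$\ell_k(\gamma)=\int_\gamma|dw|/d_D(w)$, and $k_D(x,y)$ is its infimum over the
curves from $x$ to $y$. Any two points are joined by a $c_0$-quasigeodesic for each
$c_0>1$ \cite[Theorem 3.3]{V2}. If $\dim E<\infty$, they are joined by a geodesic, by
the Hopf--Rinow theorem.

Integration along a segment gives
\begin{equation}\label{eq:seg}
k_D(x,y)\le\frac{|x-y|}{d_D(x)-|x-y|}\qquad\text{if }|x-y|<d_D(x).
\end{equation}
By treating the cases $|x-y|\le d_D(x)/2$ and $|x-y|>d_D(x)/2$ separately, we get
\begin{equation}\label{eq:near}
\min\{1,k_D(x,y)\}\,d_D(x)\le2|x-y|\qquad(x,y\in D).
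\end{equation}
If $\rho\ge d_D$ is $1$-Lipschitz on $D$, for instance if $\rho=d_D$, then
integration along curves gives
\begin{equation}\label{eq:harnack}
|\log\rho(x)-\log\rho(y)|\le k_D(x,y).
\end{equation}

\begin{lem}\label{lem:ball}
The unit ball of $E$ is $2$-uniform. A convex domain $G$ with
$\IB(o,r_1)\subset G\subset\IB(o,r_2)$ is an $M$-QH image of the unit ball, with
$M=M(r_1,r_2)$.
\end{lem}

\begin{proof}
For $x,y$ in the unit ball put $\lambda=|x-y|/2$. The polygon with vertices $x$,
$(1-\lambda)x$, $(1-\lambda)y$, $y$ has length at most $4\lambda$. On its middle side
the distance to the sphere is at least $\lambda$. On the other two sides it is at
least the distance to $x$ and to $y$, respectively. This proves the first claim.

For the second, let $o=0$ and let $m_G$ be the Minkowski functional of $G$. It is
$(1/r_1)$-Lipschitz, and $|x|/r_2\le m_G(x)\le|x|/r_1$. Hence the mutually inverse
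maps $x\mapsto|x|x/m_G(x)$ and $x\mapsto m_G(x)x/|x|$ of $E$ are Lipschitz, with
constants depending only on $r_1,r_2$. The first takes the unit ball onto $G$, and it
changes both lengths and boundary distances by bounded factors.
\end{proof}

\subsection{Gromov hyperbolicity}
Put $(x|y)_z=\frac12\big(k_D(x,z)+k_D(y,z)-k_D(x,y)\big)$. The domain $D$ is
\emph{$\delta$-hyperbolic}, where $\delta>0$, if
\begin{equation}\label{eq:hyp}
(x|y)_z\ge\min\{(x|w)_z,(w|y)_z\}-\delta\qquad(x,y,z,w\in D).
\end{equation}
We use two standard facts, both valid in every Banach space. The first combines
\cite[Theorem 2.12]{V5} with \cite[Theorem 3.18]{V4}. The second is the stability
theorem \cite[Theorems 3.7 and 3.11]{V4}.

\begin{thm}\label{thm:std}
\textup{(1)} A domain that is $(M,C)$-CQH equivalent to a $c$-uniform domain is
$\delta$-hyperbolic, with $\delta=\delta(c,M,C)$.

\textup{(2)} In a $\delta$-hyperbolic domain $D$, two $c_0$-quasigeodesics with the
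same end points are within Hausdorff distance $R=R(\delta,c_0)$ of each other in the
metric $k_D$.
\end{thm}

In particular, if $u,z,v$ lie in this order on a $c_0$-quasigeodesic, then
\begin{equation}\label{eq:between}
(u|v)_z\le R.
\end{equation}
This is clear if $c_0=1$. Otherwise join $u$ to $v$ by a $c_1$-quasigeodesic $\beta$
with $1<c_1\le c_0$, note that
$(u|v)_z\le k_D(z,\beta)+\frac12(c_1-1)k_D(u,v)$, and let $c_1\to1$.

The next lemma is also standard. The argument is Frink's \cite{Fr}.

\begin{lem}\label{lem:chain}
Let $D$ be $\delta$-hyperbolic and put $\eps=\min\{1,(\log2)/(2\delta)\}$. Then for
$N\ge1$ and $z,w_0,\dots,w_N\in D$,
\[
e^{-\eps(w_0|w_N)_z}\le2\sum_{i=1}^Ne^{-\eps(w_{i-1}|w_i)_z}.
\]
\end{lem}

\begin{proof}
Write $\omega(u,v)=e^{-\eps(u|v)_z}$, so that
$\omega(u,v)\le\sqrt2\max\{\omega(u,w),\omega(w,v)\}$ by \eqref{eq:hyp}. Let $S$ be
the sum. Choose $j$ such that the terms before the $j$th add up to at most $S/2$, and
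so do the terms after it. By induction on $N$, we have $\omega(w_0,w_{j-1})\le S$ if
$j>1$, and $\omega(w_j,w_N)\le S$ if $j<N$. Also $\omega(w_{j-1},w_j)\le S$. Hence
$\omega(w_0,w_N)\le(\sqrt2)^2S$.
\end{proof}

\section{Collapsing the edge of a wedge}\label{sec-3}

\subsection{Main result}
In this section $H\ne\{0\}$ is a Banach space, and $E=\IR^2\times H$ has the norm
$|(s,t,v)|=(s^2+t^2+|v|^2)^{1/2}$.

\begin{thm}\label{thm:wedge}
There are absolute constants $K_0,A\ge1$ and $0<\eta\le\frac16$ with the following
property. Suppose that
\begin{equation}\label{eq:adm}
\begin{gathered}
\text{either }t_0=0\text{ and }\dim H=\infty,\\
\text{or }0<t_0\le\tfrac1{16}\text{ and }\dim H\ge K_0\log(1/t_0).
\end{gathered}
\end{equation}
Then there is a $C^1$ diffeomorphism $F$ of the convex domain
\[
G=\{(s,t,v)\in E:\ 0<s<1,\ t_0<t<1,\ |v|<\eta t\}
\]
onto a bounded domain $D\subset E$ such that, for $p=(s,t,v)\in G$ and $\xi\in E$,
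\begin{gather}
A^{-1}t\,|\xi|\le|F'(p)\xi|\le At\,|\xi|,\label{eq:DF}\\
(2A)^{-1}t\,d_G(p)\le d_D(F(p))\le2At\,d_G(p).\label{eq:dist}
\end{gather}
In particular, $F$ changes quasihyperbolic lengths by a factor of at most $2A^2$, and
so it is $2A^2$-QH.
\end{thm}

\subsection{Auxiliary lemmas}
The first lemma supplies the directions for the coil. A reader who wants only a
counterexample in Hilbert space may skip it and take an orthonormal family
$\ve_\nu=\ve_\nu^*$ below.

\begin{lem}\label{lem:vec}
Let $m\ge1$ be an integer and $I$ a countable set. Suppose that $\dim H=\infty$, or
that $I$ is finite and $(11\,\#I)^m<2^{\dim H}$. Then there are vectors
$\ve_\nu\in H$, $\nu\in I$, with $|\ve_\nu|\le1$, such that
\begin{equation}\label{eq:indep}
\max_\nu|a_\nu|\le5^m\Big|\sum_\nu a_\nu\ve_\nu\Big|
\end{equation}
whenever at most $m$ of the real numbers $a_\nu$ are nonzero.
\end{lem}

\begin{proof}
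We choose the vectors one at a time in the closed unit ball, each at distance at
least $\frac14$ from every subspace $V$ spanned by at most $m$ of its predecessors.
If $\dim H=\infty$, this is possible by Riesz's lemma.

Otherwise there are at most $(\#I)^m$ such subspaces. By comparing volumes in $V$, we
find a $\frac14$-net of at most $11^m$ points in $V\cap\IB(0,\frac54)$. So the points
of the unit ball at distance less than $\frac14$ from $V$ are covered by $11^m$ balls
of radius $\frac12$. The excluded points thus fill at most the fraction
$(11\,\#I)^m2^{-\dim H}<1$ of the unit ball, and the choice is again possible.

Let $x=\sum a_\nu\ve_\nu$ have at most $m$ nonzero terms. The last nonzero
coefficient has modulus at most $4|x|$, and deleting its term leaves a vector of norm
at most $5|x|$. Repeating this gives \eqref{eq:indep}.
\end{proof}

In the next lemma, $s\mapsto\Psi(s,t)$ is the coil at height $t$. The subscripts $s$
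and $t$ denote partial derivatives.

\begin{lem}\label{lem:coil}
There are absolute constants $K_0,K_1\ge1$ such that, if \eqref{eq:adm} holds, then
on $Q=(0,1)\times(t_0,1)$ there are $C^1$ maps $\Psi\colon Q\to H$ and
$\Phi\colon Q\to H^*$ with the following properties:
\begin{enumerate}
\item[(a)] $\Psi$, $t\Psi_s$, $t\Psi_t$, $\Phi$, $t\Phi_s$ and $t\Phi_t$ have norm at
most $K_1$;
\item[(b)] $\langle\Phi,t\Psi_s\rangle\ge1$;
\item[(c)] $|\Psi(s,t)-\Psi(s',t)|\ge K_1^{-1}\min\{1,|s-s'|/t\}$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\varphi(x)=\max\{0,4-x^2\}^3$ is $C^2$ and is nonincreasing on
$[0,\infty)$. Moreover, $\varphi\ge1$ on $[-\frac12,\frac12]$ and $\varphi'\le-2$ on
$[\frac12,\frac74]$. For $\nu=(i,j)\in\mathbb Z^2$ and $t>0$ put
\[
\varphi_\nu(s,t)=\varphi(e^js-i)\,\varphi(j+\log t).
\]
This function and its derivatives of order at most two vanish outside the rectangle
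\[
W_\nu=\{(s,t):|e^js-i|<2,\ |j+\log t|<2\}.
\]
Every point of the upper half-plane lies in at least one and at most $16$ of these
rectangles. If $W_{(i',j')}$ meets $W_{(i,j)}$, then $|j'-j|\le3$ and
$|i'-e^{j'-j}i|<2+2e^3$. So each rectangle meets at most $m=600$ rectangles, itself
included.

Let $I=\{\nu:W_\nu\cap Q\ne\emptyset\}$. If $t_0>0$, then $(i,j)\in I$ implies
$-2<j<2+\log(1/t_0)$ and $-2<i<e^j+2$, so that $\#I\lesssim1/t_0$. Thus, for a large
absolute constant $K_0$, Lemma \ref{lem:vec} provides vectors $\ve_\nu$, $\nu\in I$.
By \eqref{eq:indep} and the Hahn--Banach theorem there are $\ve_\nu^*\in H^*$ of norm
at most $5^m$ such that $\langle\ve_\nu^*,\ve_\nu\rangle=1$, and
$\langle\ve_\nu^*,\ve_\mu\rangle=0$ whenever $\mu\ne\nu$ and $W_\mu$ meets $W_\nu$.
Define the locally finite sums
\[
\Psi=\sum_{\nu\in I}\varphi_\nu\,\ve_\nu,\qquad
\Phi=\sum_{\nu\in I}(t\,\partial_s\varphi_\nu)\,\ve_\nu^*.
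\]
On $W_\nu$ we have $e^j<e^2/t$. Hence the derivatives of $\varphi_\nu$ of order
$l\le2$ are $\lesssim t^{-l}$ in modulus, and (a) follows.

Given $(s,t)\in Q$, choose $\nu=(i,j)$ with $|j+\log t|\le\frac12$ and
$\frac12\le e^js-i<\frac32$. Then $\nu\in I$ and $e^jt\ge\frac12$, so
$t\,\partial_s\varphi_\nu(s,t)\le-1$. Therefore
\[
\langle\Phi,t\Psi_s\rangle=\sum_{\mu\in I}(t\,\partial_s\varphi_\mu)^2\ge1,
\]
which is (b). For (c) we may assume that $s'>s$. With the same $\nu$,
\[
\varphi_\nu(s,t)-\varphi_\nu(s',t)\ge2\min\{\tfrac14,e^j(s'-s)\}
\ge\tfrac12\min\{1,(s'-s)/t\}.
\]
The left side is one of at most $32$ nonzero coefficients of $\Psi(s,t)-\Psi(s',t)$.
So (c) follows from \eqref{eq:indep}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:wedge}}
Let $\eta=1/(6K_1^3)$. For $p=(s,t,v)\in G$ put
\[
u=v/t,\qquad w=\Psi(s,t)+u,\qquad\tau=\langle\Phi(s,t),\,w-\Psi(s,t)\rangle,
\]
and define
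\begin{equation}\label{eq:F}
F(s,t,v)=t^2\,(\tau,1,w)\in\IR^2\times H.
\end{equation}
This map is $C^1$. It is bounded, since $|u|<\eta$, $|w|\le2K_1$ and $|\tau|\le1$.

\smallskip
\emph{Step 1: $F$ is injective.}
The value of $F$ determines $t$, $w$ and $\tau$. Suppose that
$F(s,t,v)=F(s',t,v')$. Then $|\Psi(s,t)-\Psi(s',t)|<2\eta<1/K_1$, and (c) gives
$|s-s'|\le2K_1\eta t$. For $\sigma$ between $s$ and $s'$, (a) now gives
\[
|w-\Psi(\sigma,t)|\le\eta+2K_1^2\eta\le3K_1^2\eta.
\]
With $t$ and $w$ fixed, let
$\chi(\sigma)=\langle\Phi(\sigma,t),w-\Psi(\sigma,t)\rangle$. By (a) and (b),
\[
t\chi'(\sigma)=\langle t\Phi_s,w-\Psi\rangle-\langle\Phi,t\Psi_s\rangle
\le3K_1^3\eta-1=-\tfrac12
\]
on this interval. But $\chi(s)=\tau=\chi(s')$. Hence $s=s'$, and then $v=v'$.

\smallskip
\emph{Step 2: the derivative.}
Let $\xi=(\dot s,\dot t,\dot v)$, and let a dot denote the derivative in the
direction $\xi$. Then
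\begin{align}
t\dot w&=\dot s\,t\Psi_s+\dot t\,(t\Psi_t-u)+\dot v,\label{eq:d1}\\
t\dot\tau&=\langle\Phi,t\dot w\rangle-a_1\dot s-a_2\dot t,\label{eq:d2}\\
t^{-1}F'(p)\xi&=\big(t\dot\tau+2\dot t\tau,\ 2\dot t,\ t\dot w+2\dot tw\big),
\label{eq:d3}
\end{align}
where
\[
a_1=\langle\Phi,t\Psi_s\rangle-\langle t\Phi_s,u\rangle\ge1-K_1\eta\ge\tfrac12,
\qquad a_2=\langle\Phi,t\Psi_t\rangle-\langle t\Phi_t,u\rangle.
\]
By (a), all coefficients in these equations are bounded by absolute constants. Hence
$|F'(p)\xi|\lesssim t|\xi|$.

Conversely, let $\zeta\in E$ and consider the equation $t^{-1}F'(p)\xi=\zeta$. It has
exactly one solution: \eqref{eq:d3} gives $\dot t$, $t\dot w$ and $t\dot\tau$, then
\eqref{eq:d2} gives $\dot s$, and then \eqref{eq:d1} gives $\dot v$. Since
$a_1\ge\frac12$, each of these has norm $\lesssim|\zeta|$. Thus $F'(p)$ is invertible
and \eqref{eq:DF} holds with an absolute constant $A$. By Step 1 and the inverse
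function theorem, $D=F(G)$ is a domain and $F\colon G\to D$ is a diffeomorphism.

\smallskip
\emph{Step 3: the distance to the boundary.}
Moving $v$ alone shows that
\begin{equation}\label{eq:dG}
d_G(p)\le\eta t.
\end{equation}
In particular, the second coordinate stays between $t/2$ and $3t/2$ on
$\IB(p,2d_G(p))$.

Choose $q\in\partial G$ with $|p-q|\le\frac43d_G(p)$. The segment $[p,q)$ lies in
$G$, and by \eqref{eq:DF} its image has length at most $2At\,d_G(p)$. The image
therefore converges to a point of $E$. This point is not in $D$, because $F^{-1}$ is
continuous on $D$ and $q\notin G$. The upper bound in \eqref{eq:dist} follows.

Suppose that the lower bound fails. Then there are $r<d_G(p)$ and a segment
$[F(p),q')\subset D$ of length less than $tr/(2A)$, with $q'\in\partial D$. The
preimage of this segment starts at $p$. As long as it stays in $\IB(p,r)$, the map
$F^{-1}$ multiplies lengths by at most $2A/t$. So the preimage never leaves that ball,
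and its length is less than $r$. It therefore converges to a point $q\in G$, and
$q'=F(q)\in D$. This contradiction completes the proof. \qed

\section{Proofs of the main results}\label{sec-4}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
We may assume that $\dim E$ exceeds a large absolute constant. Indeed, in the
remaining dimensions the unit ball satisfies (2) when $a$ is small, since
$b(D,c_0)\ge1$.

Choose a unit vector $u_1\in E$ and a functional $f_1$ of norm one with $f_1(u_1)=1$.
Choose $u_2$ and $f_2$ in the same way for the space $\ker f_1$, and let
$H=\ker f_2\subset\ker f_1$. Every $p\in E$ is uniquely $su_1+tu_2+v$ with $v\in H$,
and $|s|\le|p|$, $|t|\le2|p|$, $|v|\le4|p|$. Thus $E=\IR^2\times H$, and its norm is
within a factor $5$ of the norm of Section \ref{sec-3}. We work first with the latter
norm.

Put $t_0=0$ if $\dim E=\infty$, and $t_0=e^{-(n-2)/K_0}$ if $\dim E=n$. Let
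$F\colon G\to D$ be given by Theorem \ref{thm:wedge}. For $0<r\le\frac18$ with
$r\ge2t_0$, consider the circular arc
\[
\gamma_r=\{(s,t,0):(s-\tfrac12)^2+t^2=\tfrac1{16},\ t\ge r\},
\]
whose top point is $o=(\frac12,\frac14,0)$. Let $\vartheta_r=F(\gamma_r)$, and let
$L_r$ be the image under $F$ of the chord of $\gamma_r$. By \eqref{eq:DF},
\begin{equation}\label{eq:lengths}
\ell(\vartheta_r)\ge\frac2A\int_r^{1/4}t\,dt\ge\frac1{32A},\qquad
\ell(L_r)\le\frac{Ar}2.
\end{equation}

If $p=(s,t,0)$ lies on $\gamma_r$ or on its chord, then $\IB(p,\eta t/2)\subset G$.
So the quasihyperbolic length of a subarc of $\gamma_r$ is at most $2/\eta$ times its
length in the hyperbolic metric $(ds^2+dt^2)/t^2$. By \eqref{eq:dG}, the
quasihyperbolic length of any curve in $G$ is at least $1/\eta$ times the hyperbolic
length of its projection to the $(s,t)$-plane. Since $\gamma_r$ is a hyperbolic
geodesic, it is a $2$-quasigeodesic in $G$. Hence $\vartheta_r$ is an
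$8A^4$-quasigeodesic in $D$. Note also that $\IB(o,\eta/8)\subset G\subset\IB(o,2)$.

Now return to the given norm of $E$. Lengths and boundary distances change by a factor
of at most $5$. By Lemma \ref{lem:ball}, $D$ is an $M_0$-QH image of the unit ball.
The arc $\vartheta_r$ is a $c_*$-quasigeodesic, and by \eqref{eq:lengths},
\[
\ell(\vartheta_r)/\ell(L_r)\gtrsim1/r.
\]
Here $M_0$ and $c_*\ge2$ are absolute. We may let $r\to0$ if $\dim E=\infty$, and take
$r=2e^{-(n-2)/K_0}$ if $\dim E=n$. This proves the theorem for $c_0\ge c_*$, and it
already refutes Assertion B.

If $c_0<c_*$, let $\vartheta$ be a $c_0$-quasigeodesic with the same end points as
$\vartheta_r$. One exists in both cases of the theorem. By \eqref{eq:dist} and
\eqref{eq:dG}, we have $d_D(F(o))\gtrsim1$, while $d_D\lesssim r^2$ at the end points.
By Theorem \ref{thm:std}, $\vartheta$ passes within an absolute quasihyperbolic
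distance of $F(o)$. By \eqref{eq:harnack}, it therefore contains a point at which
$d_D\gtrsim1$. As $d_D$ is $1$-Lipschitz, $\ell(\vartheta)\gtrsim1$ once $r$ is smaller
than an absolute constant. Thus $\ell(\vartheta)/\ell(L_r)\gtrsim1/r$, and we conclude
as before.
\end{proof}

\begin{rem}\label{rem:power}
In this example $d_G\gtrsim r$ on the chord, so $\ell_k(L_r)\lesssim1/r$. Hence
$\ell(\vartheta_r)\gtrsim\ell_k(L_r)\,\ell(L_r)$, and a power of $\ell_k(L)$ is needed
in Theorem \ref{thm:pos}(2).
\end{rem}

\begin{rem}\label{rem:error}
The argument of \cite{GHW} rests on Theorem 3.3 there. That statement bounds $d_D$,
along certain $\frac98$-quasigeodesics, by a dimension-free multiple of the inner
distance between the end points. The last paragraph of the proof above contradicts it.
One incorrect step in its proof is in \cite[Section 5.7]{GHW}, in Claim III of Lemma
5.16. The iteration there is continued by means of the inequality
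\[
39\mu_1+\tfrac12(\varrho_n+\tau_2)\le-56\mu_1-\tfrac12(\varrho_n+\tau_2)+\tau_2,
\]
in the notation of that paper. This is equivalent to $95\mu_1+\varrho_n\le0$, whereas
$\mu_1$ and $\varrho_n$ are positive.
\end{rem}

The following is a correct substitute for that statement. We prove it in Section
\ref{sec-5}.

\begin{thm}\label{thm:height}
Let $D\subsetneq E$ be $\delta$-hyperbolic, and let $\alpha\subset D$ be a rectifiable
curve from $x$ to $y$, where $k_D(x,y)\ge1$. Suppose that $z\in D$ and
$(x|y)_z\le R_0$. Then, with $B_0=B_0(\delta,R_0)$,
\begin{enumerate}
\item $d_D(z)\le e^{B_0n}\,\ell(\alpha)$ if $\dim E=n<\infty$;
\item $d_D(z)\le B_0(1+\ell_k(\alpha))^{B_0}\,\ell(\alpha)$ for arbitrary $E$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
By Theorem \ref{thm:std}(1), it suffices to treat a $\delta$-hyperbolic domain. Let
$\vartheta$ and $L$ run from $x$ to $y$, and put $\kappa=k_D(x,y)$. If $\kappa<1$, then
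$d_D\le e^{c_0}d_D(x)$ on $\vartheta$, and \eqref{eq:near} gives
\[
\ell(\vartheta)\le c_0e^{c_0}\kappa\,d_D(x)\le2c_0e^{c_0}\ell(L).
\]

So let $\kappa\ge1$. The function $h(w)=(w|y)_x$ is $1$-Lipschitz for $k_D$ and takes
values in $[0,\kappa]$, with $h(x)=0$ and $h(y)=\kappa$. Expanding the products gives
\begin{equation}\label{eq:h}
h(w)-h(z)=(w|y)_z-(w|x)_z,\qquad k_D(x,z)=h(z)+(x|y)_z.
\end{equation}
Let $R$ be as in \eqref{eq:between}, and put $\Delta=R+2\delta+2$ and
$J=\lfloor(\kappa-1)/\Delta\rfloor$. For $0\le j\le J$ let $x_j$ be the first point of
$L$ at which $h=j\Delta$, and let $x_{J+1}=x_{J+2}=y$. For $0\le j\le J$ put
\[
L_j=L[x_j,x_{j+2}],\qquad Z_j=\{z\in\vartheta:j\Delta\le h(z)\le(j+1)\Delta+1\}.
\]
The sets $Z_j$ cover $\vartheta$, we have $\sum_j\ell(L_j)\le2\ell(L)$, and
$k_D(x_j,x_{j+2})\ge h(x_{j+2})-h(x_j)\ge1$.

We claim that
\begin{equation}\label{eq:claim}
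(x_j|x_{j+2})_z\le R+2\delta\qquad(z\in Z_j).
\end{equation}
Since $h(x_j)\le h(z)$, \eqref{eq:h} gives $(x_j|y)_z\le(x_j|x)_z$. So
$(x_j|y)_z\le(x|y)_z+\delta\le R+\delta$, by \eqref{eq:hyp} and \eqref{eq:between}.
This proves the claim if $j+2>J$. Otherwise \eqref{eq:h} gives
$(x_{j+2}|y)_z\ge\Delta-1>R+2\delta$, and the claim follows from
\[
\min\{(x_j|x_{j+2})_z,(x_{j+2}|y)_z\}\le(x_j|y)_z+\delta\le R+2\delta.
\]
By \eqref{eq:claim} and Theorem \ref{thm:height}, we have $d_D\le\Gamma\ell(L_j)$ on
$Z_j$, where $\Gamma=e^{B_0n}$ in case (1) and $\Gamma=B_0(1+\ell_k(L))^{B_0}$ in case
(2).

If $z,z'\in Z_j$ and $z$ precedes $z'$ on $\vartheta$, then \eqref{eq:between} and
\eqref{eq:h} give
\[
k_D(z,z')=k_D(x,z')-k_D(x,z)+2(x|z')_z\le\Delta+1+3R.
\]
So $Z_j$ lies in a subarc of $\vartheta$ of quasihyperbolic length at most
$c_0(\Delta+1+3R)$. Integrating $d_D$ over each $Z_j$ with respect to quasihyperbolic
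length, we obtain
\[
\ell(\vartheta)\le\sum_{j=0}^Jc_0(\Delta+1+3R)\,\Gamma\ell(L_j)
\le2c_0(\Delta+1+3R)\,\Gamma\,\ell(L).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:height}}\label{sec-5}

\subsection{Preparation for the proof}
After a translation and a dilation, $x=0$ and $\ell(\alpha)=1$. Put $\rho(w)=2+|w|$. By
\eqref{eq:near} we have $d_D(0)\le2$. Hence $d_D\le\rho$ on $D$, and $\rho\le3$ on
$\alpha$. Write
\[
d_D(z)=3e^\Lambda.
\]
We have to bound $\Lambda$, and may assume that $\Lambda\ge1$. Let $\eps$ be as in Lemma
\ref{lem:chain}.

\subsection{Proof of (2)}
By \eqref{eq:harnack}, $k_D(z,w)\ge\Lambda$ for all $w\in\alpha$. Cut $\alpha$ into at
most $1+\ell_k(\alpha)$ pieces of quasihyperbolic length at most $1$. The end points
$u,v$ of each piece satisfy $(u|v)_z\ge\Lambda-\frac12$. Lemma \ref{lem:chain} gives
\[
e^{-\eps R_0}\le2(1+\ell_k(\alpha))\,e^{-\eps(\Lambda-1/2)},
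\]
and (2) follows.

\subsection{Proof of (1)}
Let $g=d_D/\rho$ and $U=\{w\in D:\rho(w)\le3e^\Lambda\}$. Let $P$ be a maximal subset of
$U$ whose points have mutual quasihyperbolic distances at least $1$.

\smallskip
\emph{Step 1: a volume estimate.}
By \eqref{eq:seg}, the balls $\IB(p,d_D(p)/3)$, $p\in P$, are disjoint. On the ball
centered at $p$ we have $\rho\le\frac43\rho(p)\le4e^\Lambda$. Normalize Lebesgue measure
so that the unit ball of $E$ has measure $1$. Then
\begin{equation}\label{eq:vol}
\sum_{p\in P}\Big(\frac{g(p)}4\Big)^n\le\int_{\{\rho\le4e^\Lambda\}}\rho^{-n}
=\int_0^{4e^\Lambda-2}\frac{nr^{n-1}\,dr}{(2+r)^n}\le n\log(2e^\Lambda)\le2^n\Lambda.
\end{equation}
Put $\theta=\frac15e^{-\eps(R_0+1)}$. Call a point $p\in P$ \emph{heavy} if
\[
g(p)\ge8(\Lambda/\theta)^{1/n}e^{-\eps k_D(z,p)/n}.
\]
By \eqref{eq:vol},
\begin{equation}\label{eq:heavy}
\sum_{p\text{ heavy}}e^{-\eps k_D(z,p)}\le\theta.
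\end{equation}

\smallskip
\emph{Step 2: the shadows of the heavy points do not cover $\alpha$.}
The \emph{shadow} of $p$ is the relatively open subset
$S_p=\{w\in\alpha:(z|w)_p<1\}$ of $\alpha$. For $w\in S_p$ we have
\[
(p|w)_z=k_D(z,p)-(z|w)_p>k_D(z,p)-1.
\]
Suppose that the shadows of the heavy points cover $\alpha$. Since $\alpha$ is connected,
there are distinct heavy points $p_1,\dots,p_N$ and points
$w_i\in S_{p_i}\cap S_{p_{i+1}}$ such that $x\in S_{p_1}$ and $y\in S_{p_N}$. Apply Lemma
\ref{lem:chain} to the chain $x,p_1,w_1,p_2,\dots,p_N,y$. With \eqref{eq:heavy}, it gives
the contradiction
\[
e^{-\eps R_0}\le4\sum_{i=1}^Ne^{-\eps(k_D(z,p_i)-1)}\le4e^\eps\theta
=\tfrac45e^{-\eps R_0}.
\]

\smallskip
\emph{Step 3: integration along one geodesic.}
Take $w\in\alpha$ outside the shadows of all heavy points. Let $\gamma$ be a
quasihyperbolic geodesic from $z$ to $w$, parametrized by quasihyperbolic length
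$\sigma$. If $\gamma(\sigma)\in U$, then by maximality there is $p\in P$ with
$k_D(p,\gamma(\sigma))<1$. This implies $(z|w)_p<1$, so $p$ is not heavy. It also implies
$k_D(z,p)>\sigma-1$. Applying \eqref{eq:harnack} to both $d_D$ and $\rho$, we get
\[
g(\gamma(\sigma))\le e^2g(p)\le8e^3(\Lambda/\theta)^{1/n}e^{-\eps\sigma/n}.
\]
Since $\rho(z)\ge3e^\Lambda$ and $\rho(w)\le3$, the geodesic has a final subarc in $U$
along which $\log\rho$ drops by at least $\Lambda$. Therefore
\[
\Lambda\le\int_{\gamma\cap U}\frac{|d\zeta|}{\rho(\zeta)}
=\int_{\gamma^{-1}(U)}g(\gamma(\sigma))\,d\sigma
\le\frac{8e^3n}{\eps}\Big(\frac\Lambda\theta\Big)^{1/n}.
\]
As $n^{1/n}\le2$ and $\theta<1$, this yields $(\Lambda/n)^{1-1/n}\le16e^3/(\eps\theta)$.
Since $n\ge2$, we conclude that
\[
\Lambda\le\Big(\frac{16e^3}{\eps\theta}\Big)^2n.
\]
The numbers $\eps$ and $\theta$ depend only on $\delta$ and $R_0$, so (1) follows. \qed

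\begin{thebibliography}{99}

\bibitem{BB} Z.~M. Balogh and S.~M. Buckley, \emph{Geometric characterizations of
Gromov hyperbolicity}, Invent. Math. \textbf{153} (2003), 261--301.

\bibitem{BHK} M. Bonk, J. Heinonen and P. Koskela, \emph{Uniformizing Gromov
hyperbolic spaces}, Ast\'erisque \textbf{270} (2001).

\bibitem{BKR} M. Bonk, P. Koskela and S. Rohde, \emph{Conformal metrics on the unit
ball in Euclidean space}, Proc. London Math. Soc. (3) \textbf{77} (1998), 635--664.

\bibitem{Fr} A.~H. Frink, \emph{Distance functions and the metrization problem},
Bull. Amer. Math. Soc. \textbf{43} (1937), 133--142.

\bibitem{GH} F.~W. Gehring and W.~K. Hayman, \emph{An inequality in the theory of
conformal mapping}, J. Math. Pures Appl. (9) \textbf{41} (1962), 353--361.

\bibitem{GHW} C.-Y. Guo, M. Huang and X. Wang, \emph{The dimension-free
Gehring-Hayman inequality for quasigeodesics}, arXiv:2502.02930. Statement numbers
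refer to the version consulted in December 2026.

\bibitem{HR} J. Heinonen and S. Rohde, \emph{The Gehring--Hayman inequality for
quasihyperbolic geodesics}, Math. Proc. Cambridge Philos. Soc. \textbf{114} (1993),
393--405.

\bibitem{Kl} V.~L. Klee, \emph{Some topological properties of convex sets}, Trans.
Amer. Math. Soc. \textbf{78} (1955), 30--45.

\bibitem{KL} P. Koskela and P. Lammi, \emph{Gehring--Hayman theorem for conformal
deformations}, Comment. Math. Helv. \textbf{88} (2013), 185--203.

\bibitem{KLM} P. Koskela, P. Lammi and V. Manojlovi\'c, \emph{Gromov hyperbolicity
and quasihyperbolic geodesics}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{47}
(2014), 975--990.

\bibitem{MS} O. Martio and J. Sarvas, \emph{Injectivity theorems in plane and space},
Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{4} (1979), 383--401.

\bibitem{V1} J. V\"ais\"al\"a, \emph{Free quasiconformality in Banach spaces I}, Ann.
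Acad. Sci. Fenn. Ser. A I Math. \textbf{15} (1990), 355--379.

\bibitem{V2} J. V\"ais\"al\"a, \emph{Free quasiconformality in Banach spaces II}, Ann.
Acad. Sci. Fenn. Ser. A I Math. \textbf{16} (1991), 255--310.

\bibitem{V3} J. V\"ais\"al\"a, \emph{Broken tubes in Hilbert spaces}, Analysis
(Munich) \textbf{24} (2004), 227--238.

\bibitem{V4} J. V\"ais\"al\"a, \emph{Gromov hyperbolic spaces}, Expo. Math.
\textbf{23} (2005), 187--231.

\bibitem{V5} J. V\"ais\"al\"a, \emph{Hyperbolic and uniform domains in Banach spaces},
Ann. Acad. Sci. Fenn. Math. \textbf{30} (2005), 261--302.

\end{thebibliography}

\end{document}
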